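\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\rep}{\mathbf{Rep}\,}
\newcommand{\idem}{\boldsymbol{e}}
\newcommand{\ribbon}{\boldsymbol{v}}
\newcommand{\Salpha}{\boldsymbol{\alpha}}
\newcommand{\Sbeta}{\boldsymbol{\beta}}
\newcommand{\Ures}{\overline{U}_{q}s\ell(2)}
\newcommand{\UH}{\overline{U}^{H}_{q}s\ell(2)}
\newcommand{\Q}{\overline{U}^{(\Phi)}_{q}s\ell(2)}
\newcommand{\catC}{\mathcal{C}}
\newcommand{\catM}{\mathcal{M}}
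\newcommand{\funF}{\mathcal{F}}
\newcommand{\funG}{\mathcal{G}}

\title{The quasi-Hopf algebra of the triplet model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Creutzig, Gainutdinov and Runkel equipped the restricted quantum group of $s\ell(2)$ at a $2p$'th root of unity with explicit quasi-Hopf data. Their main theorem says that the result is factorisable and ribbon, and that its representations are the finitely generated local modules over a simple current algebra for the unrolled quantum group. We give a short and elementary proof of the full statement, explicit formulas included.

The simple current algebra is a ring of Laurent polynomials in $z$, the equivalence sets $z=1$, and its tensor structure is one diagonal operator. This operator produces the coproduct, the coassociator and the $R$-matrix, and it reduces factorisability to the invertibility of the discrete Fourier transform.
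\end{abstract}

\tableofcontents

\section{Introduction}

We give a short proof of the main theorem of \cite{CGR}. It concerns the restricted quantum group $U=\Ures$ at $q=e^{\pi\rmi/p}$, where $p\ge2$ is an integer. The Hopf algebra $U$ was linked to the triplet vertex operator algebra in \cite{FGST}, but it has no universal $R$-matrix \cite{KS,GR}. Creutzig, Gainutdinov and Runkel therefore kept the algebra $U$ and, for each odd integer $t$, wrote down a new coproduct and antipode together with a coassociator, an $R$-matrix and a ribbon element. The result is denoted by $\Q$. The ribbon equivalence with the triplet algebra which they conjectured has since been established \cite{GN}, see also \cite{CLR}.

Their theorem compares $\Q$ with the category $\catM$ of finitely generated local modules over a commutative algebra $\Lambda=\CC[z^{\pm1}]$ in the weight modules of the unrolled quantum group $\UH$. The version with all formulas is Theorem~\ref{thm:main} below.

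\begin{theorem}[{\cite[Thm.\,4.1]{CGR}}]
The data of $\Q$ satisfy the axioms of a factorisable ribbon quasi-Hopf algebra, and changing $t$ changes them by a twist. The ribbon categories $\rep\Q$ and $\catM$ are equivalent.
\end{theorem}

The original proof \cite[Sec.\,2.4\,\&\,6]{CGR} fixes representatives of $\ZZ_{2p}$ in $\ZZ$. Sums of representatives have to be reduced again, and the resulting carries enter the action of $E$ and $F$, the inverse functor, the tensor structure and the coherence checks. Factorisability is then read off from a formula for the monodromy matrix, found by multiplying two copies of the new $R$-matrix.

\medskip

The proof given here needs neither the carries nor this multiplication. A local module is a module $V$ with integer weights and an invertible operator $z$ of weight $2p$ which commutes with $U$. We use the functor
\[
 \funG(V)=V/(z-1)V\ .
\]
Both $\funG(V\otimes_\Lambda W)$ and $\funG(V)\otimes\funG(W)$ are obtained from $V\otimes W$ by setting two operators equal to $1$. For the former these are $z\otimes1$ and $K^p\otimes z$, and for the latter $z\otimes1$ and $1\otimes z$. The diagonal operator
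\[
 J=\idem_0\otimes1+\idem_1\otimes q^{tH/2}\ ,\qquad
 \idem_0=\tfrac12(1+K^p)\ ,\quad \idem_1=\tfrac12(1-K^p)\ ,
\]
conjugates the first pair into the second precisely when $t$ is odd. So $J$ is a tensor structure for $\funG$. The coproduct and $R$-matrix of $\Q$ turn out to be $J\Delta J^{-1}$ and $J_{21}RJ^{-1}$, where $\Delta$ and $R$ belong to $\UH$. In particular the monodromy matrix is conjugate to $R_{21}R$, and in PBW bases this is a direct sum of rescaled Fourier matrices.

\subsubsection*{Relation to earlier work}

\noindent$\bullet$
Two steps are taken over from \cite{CGR} and proved again below. One is to obtain the axioms by transport of structure, a method already used in \cite{GR}. The other is to reduce the copairing that defines factorisability to the monodromy matrix and to expand it in PBW bases. Also, the constants $\zeta_{a,b}$ chosen in \cite[Sec.\,6.3]{CGR} are the eigenvalues of $J$ on the representatives used there.

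\medskip\noindent$\bullet$
Finding a quasi-Hopf algebra inside a Hopf algebra twisted by a Cartan element goes back to \cite{Ge,EG}. Quasi-Hopf versions of small quantum groups of general type at even roots of unity were constructed in \cite{GLO}, from Nichols algebras and quasi-Hopf doubles, and by Negron \cite{Ne}. Negron's work is the closest to ours. Our $J$ plays the role of his balancing function, and $\funG$ is the analogue for a one-dimensional torus of his fibre functor, whose linear version is due to Arkhipov and Gaitsgory \cite{AG}. These ideas are not claimed here. The route in \cite{Ne} passes through Lusztig's divided power algebra, the quantum Frobenius and de-equivariantisation by the dual group. It treats non-degeneracy through the M\"uger centre, and the comparison with \cite{CGR} is made afterwards, at the level of ribbon categories. The point of the present paper is that, on working directly with $\CC[z^{\pm1}]$ and the closed form of $J$, one can dispense with all of this and arrives at exactly the formulas of \cite{CGR}.

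\medskip\noindent$\bullet$
Simple current extensions for unrolled quantum groups of higher rank are studied in \cite{CR}, and \cite{SY} gives general criteria for finitely generated local modules to form a non-degenerate ribbon category. We do not use such criteria. That $\catM$ is rigid and ribbon is part of our conclusion.

\subsubsection*{Organisation of the paper}

Sections~\ref{sec:conv}--\ref{sec:qHopf} contain the definitions and the precise statement. They also record the results we quote: standard facts on quasi-Hopf algebras and local modules, the Hopf structure and PBW bases of $U$, and the ribbon structure on weight modules. Beyond these we only use the value of a quadratic Gauss sum. The proof is in Section~\ref{sec:proof}, and it relies on no result of \cite{CGR}.

\section{Quasi-Hopf algebras and local modules}\label{sec:conv}

\subsection{Conventions}\label{sec:conventions}

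Our conventions are those of \cite{CGR} and \cite[Sec.\,6]{FGR}. A braided monoidal category is \textsl{balanced} if it has a natural automorphism $\theta$ of the identity with $\theta_{V\otimes W}=(\theta_V\otimes\theta_W)\,c_{W,V}\,c_{V,W}$. It is \textsl{ribbon} if moreover it has duals and $\theta_{V^*}=(\theta_V)^*$.

Let $A$ be a finite-dimensional $\CC$-algebra and $\rep A$ its category of finite-dimensional modules. Suppose we are given algebra maps $\Delta\colon A\to A\otimes A$ and $\epsilon\colon A\to\CC$, and elements $\Phi\in A^{\otimes3}$, $R\in A^{\otimes2}$, $\ribbon\in A$. Write $\tau$ for the flip and $M=R_{21}R$. Consider the unit constraints of vector spaces together with
\begin{equation}\label{eq:dictionary}
 \Phi\colon N_1\otimes(N_2\otimes N_3)\to(N_1\otimes N_2)\otimes N_3\ ,\qquad
 c=\tau\circ R\ ,\qquad \theta^{-1}=\ribbon\ .
\end{equation}
These make $\rep A$ a balanced braided monoidal category if and only if $A$ is a quasi-triangular quasi-bialgebra and $\ribbon$ is central and invertible with $\Delta(\ribbon)=M^{-1}(\ribbon\otimes\ribbon)$. Indeed, the algebraic axioms are the categorical ones evaluated on the regular module, see \cite[Ch.\,XV]{Ka}.

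Such an $A$ is a \textsl{ribbon quasi-Hopf algebra} if it has an anti-automorphism $S$ with $S(\ribbon)=\ribbon$ and elements $\Salpha,\Sbeta$ such that, in Sweedler notation and for all $y\in A$,
\begin{align}
 S(y')\Salpha y''&=\epsilon(y)\Salpha\ ,& y'\Sbeta S(y'')&=\epsilon(y)\Sbeta\ ,\label{eq:S1}\\
 S(\Phi_1)\Salpha\Phi_2\Sbeta S(\Phi_3)&=1\ ,&
 (\Phi^{-1})_1\Sbeta S\big((\Phi^{-1})_2\big)\Salpha(\Phi^{-1})_3&=1\ .\label{eq:S2}
\end{align}
In this case $\rep A$ is a ribbon category.

A \textsl{twist} is an invertible $T\in A\otimes A$ with $(\epsilon\otimes\id)(T)=1=(\id\otimes\epsilon)(T)$. It keeps $\epsilon$ and $\ribbon$, and replaces $\Delta$, $\Phi$, $R$ by
\begin{equation}\label{eq:twist}
 T\Delta T^{-1}\ ,\quad
 (T\otimes1)\,(\Delta\otimes\id)(T)\,\Phi\,(\id\otimes\Delta)(T^{-1})\,(1\otimes T^{-1})\ ,\quad
 T_{21}RT^{-1}\ .
\end{equation}
Antipodes need not be compared, since a quasi-bialgebra determines $(S,\Salpha,\Sbeta)$ up to the change to $(uS(-)u^{-1},u\Salpha,\Sbeta u^{-1})$ with $u$ invertible \cite[Prop.\,1.1]{Dr}.

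Finally, put $\nu(y_1\otimes y_2\otimes y_3\otimes y_4)=S(y_3)y_4\otimes S(y_1)y_2$ and
\begin{align}
 \mathsf X&=\Phi_1\otimes\Phi_2\Sbeta S(\Phi_3)\ ,\nonumber\\
 \mathsf W&=(1\otimes\Salpha\otimes1\otimes\Salpha)(1\otimes\Phi^{-1})(1\otimes M\otimes1)(1\otimes\Phi)\,(\id\otimes\id\otimes\Delta)(\Phi^{-1})\ ,\nonumber\\
 \hat{\mathcal D}&=\nu\big(\mathsf W\cdot(\Delta\otimes\Delta)(\mathsf X)\big)\ .\label{eq:Dhat}
\end{align}
One calls $A$ \textsl{factorisable} if $\hat{\mathcal D}\in A\otimes A$ is non-degenerate, that is, if its coefficient matrix with respect to a pair of bases of $A$ is invertible, see \cite{BT} and \cite[Rem.\,6.6]{FGR}.

\subsection{Finitely generated local modules}

Let $\Lambda$ be a commutative algebra in an abelian braided monoidal category with right exact tensor product. A $\Lambda$-module $(V,\rho)$ is \textsl{local} if $\rho\,c_{V,\Lambda}\,c_{\Lambda,V}=\rho$. It is \textsl{finitely generated} if it is a quotient of $\Lambda\otimes Y$ for an object $Y$ which has a dual.

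Local modules form a braided monoidal category with unit $\Lambda$ \cite{Pa}. The product $V\otimes_\Lambda W$ is the quotient of $V\otimes W$ which identifies the right action $\rho\,c_{V,\Lambda}$ on $V$ with the left action on $W$. The associator and the braiding are induced by those of the ambient category. If the latter is balanced and $\theta_\Lambda=\id$, then locality gives $\theta_V\,\rho=\rho\,\theta_{\Lambda\otimes V}=\rho\,(\id\otimes\theta_V)$, so that $\theta$ is also a balancing for local modules.

\section{The unrolled quantum group and the algebra $\Lambda$}\label{sec:unrolled}

\subsection{Quantum groups and weight modules}

Fix $p\ge2$. For $x\in\CC$ we write $q^x=e^{\pi\rmi x/p}$ and $[x]=(q^x-q^{-x})/(q-q^{-1})$. Consider generators $E,F,K^{\pm1}$ with relations
\begin{equation}\label{eq:rel}
 KEK^{-1}=q^2E\ ,\quad KFK^{-1}=q^{-2}F\ ,\quad [E,F]=\frac{K-K^{-1}}{q-q^{-1}}\ ,\quad E^p=F^p=0\ .
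\end{equation}
The restricted quantum group $U$ has the further relation $K^{2p}=1$. The unrolled quantum group $\UH$ has instead a further generator $H$ with $[H,E]=2E$, $[H,F]=-2F$, $[H,K]=0$. Both are Hopf algebras, with $K$ group-like, $H$ primitive, $\epsilon(E)=\epsilon(F)=0$ and
\begin{equation}\label{eq:Hopf}
\begin{aligned}
 \Delta(E)&=E\otimes K+1\otimes E\ ,&\qquad S(E)&=-EK^{-1}\ ,\\
 \Delta(F)&=F\otimes1+K^{-1}\otimes F\ ,& S(F)&=-KF\ .
\end{aligned}
\end{equation}
For $a\in\ZZ_{2p}$ let $P_a\in\CC[K]\subset U$ be the projector to the $K$-eigenvalue $q^a$. By the PBW theorem, each of the families $\{F^mE^nP_a\}$ and $\{E^mF^nP_a\}$, with $0\le m,n<p$ and $a\in\ZZ_{2p}$, is a basis of $U$.

A \textsl{weight module} is a $\UH$-module $V=\bigoplus_{a\in\CC}V_a$ such that $H=a$ and $K=q^a$ on $V_a$. We call $V$ \textsl{integral} if all its weights are integers. Then $K^{2p}=1$ on $V$, so $V$ is also a $U$-module. Let $\catC$ be the category of weight modules of at most countable dimension. On weight modules define
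\begin{equation}\label{eq:Rv}
 R=q^{\frac12H\otimes H}\sum_{n=0}^{p-1}\gamma_n\,E^n\otimes F^n\ ,\qquad
 \ribbon=K^{p-1}\sum_{n=0}^{p-1}\gamma_n\,(-KF)^n\,q^{-\frac12H^2}E^n\ ,
\end{equation}
where $\gamma_n=q^{\frac12n(n-1)}(q-q^{-1})^n/[n]!\neq0$. With $c=\tau\circ R$ and $\theta=\ribbon^{-1}$, the finite-dimensional weight modules form a ribbon category \cite{Oh,CGP}. Every weight module is a union of finite-dimensional ones, so the same formulas make $\catC$ balanced braided monoidal. The objects of $\catC$ which have duals are the finite-dimensional ones.

\subsection{Local modules over $\Lambda$}

Let $\Lambda=\CC[z^{\pm1}]\in\catC$, where $z^k$ has weight $2pk$ and $E,F$ act as zero. As soon as one tensor factor is $\Lambda$, only the term $n=0$ of $R$ survives. Hence, for $v\in V_a$,
\begin{equation}\label{eq:sign}
 c_{\Lambda,V}(z^k\otimes v)=e^{\pi\rmi ka}\,v\otimes z^k\ ,\qquad
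 c_{V,\Lambda}(v\otimes z^k)=e^{\pi\rmi ka}\,z^k\otimes v\ .
\end{equation}
So $\Lambda$ is a commutative algebra in $\catC$. Moreover $\ribbon z^k=q^{-2p^2k^2}z^k=z^k$, that is, $\theta_\Lambda=\id$. We denote by $\catM$ the category of finitely generated local $\Lambda$-modules in $\catC$.

\begin{lemma}\label{lem:local}
A local $\Lambda$-module is the same as an integral $V\in\catC$ with a linear bijection $z\colon V\to V$ which raises weights by $2p$ and commutes with $U$. For local $V,W$ we have
\[
 V\otimes_\Lambda W=(V\otimes W)\,/\,\im(z\otimes1-K^p\otimes z)\ ,
\]
and $z$ acts on this quotient as $z\otimes1$.
\end{lemma}

\begin{proof}
On $\Lambda\otimes V$ the generators $E,F,K$ act on the second factor only. So a $\Lambda$-action is an invertible operator $z$ of weight $2p$ commuting with them. By \eqref{eq:sign} it is local iff $e^{2\pi\rmi a}=1$ for all weights $a$. Again by \eqref{eq:sign}, the relations of $V\otimes_\Lambda W$ are $z^kv\otimes w=(-1)^{ka}\,v\otimes z^kw$ for $v\in V_a$. They all follow from the case $k=1$, and $K^p=(-1)^a$ on $V_a$.
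\end{proof}

\section{The quasi-Hopf algebra and the main theorem}\label{sec:qHopf}

Fix an odd integer $t$. The idempotents $\idem_0=\frac12(1+K^p)$ and $\idem_1=\frac12(1-K^p)$ are central in $U$, and so is the invertible element
\[
 g=\idem_0+q^t\idem_1\ .
\]
Following \cite{CGR}, we write $\Q$ for the algebra $U$ with its counit $\epsilon$ and the data
\begin{equation}\label{eq:data}
\begin{aligned}
 \Delta_t(E)&=E\otimes K+g\otimes E\ ,&\qquad S_t(E)&=-gEK^{-1}\ ,\\
 \Delta_t(F)&=F\otimes1+g^{-1}K^{-1}\otimes F\ ,& S_t(F)&=-g^{-1}KF\ ,\\
 \Delta_t(K)&=K\otimes K\ ,& S_t(K)&=K^{-1}\ ,
\end{aligned}
\end{equation}
as well as $\Salpha_t=1$, $\Sbeta_t=\idem_0+K^{-t}\idem_1$ and
\begin{align}
 \Phi_t&=1\otimes1\otimes1+\idem_1\otimes\idem_1\otimes(K^{-t}-1)
 =\sum_{i,j\in\{0,1\}}\idem_i\otimes\idem_j\otimes K^{-tij}\ ,\label{eq:Phit}\\
 R_t&=\frac1{4p}\sum_{n=0}^{p-1}\sum_{s,r=0}^{2p-1}\gamma_n\,q^{-2sr}
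 \big(1+q^{tr}+q^{-t(n+s)}+q^{\frac12t^2+tr-t(n+s)}\big)K^sE^n\otimes K^rF^n\ ,\label{eq:Rt}\\
 \ribbon_t&=\frac{1-\rmi}{2\sqrt p}\sum_{n=0}^{p-1}\sum_{j\in\ZZ_{2p}}
 \frac{(q-q^{-1})^n}{[n]!}\,q^{n(j-\frac12)+\frac12(j+p+1)^2}F^nE^nK^j\ .\label{eq:vt}
\end{align}

\begin{theorem}\label{thm:main}\mbox{}
\begin{enumerate}
\item For every odd $t$, these data make $\Q$ a factorisable ribbon quasi-Hopf algebra. The structures for $t$ and $t'$ are related by the twist
\[
 T=\idem_0\otimes1+\idem_1\otimes K^{(t'-t)/2}\ .
\]
\item The category $\catM$ is ribbon, and $V\mapsto V/(z-1)V$ is a $\CC$-linear ribbon equivalence $\catM\to\rep\Q$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Setting $z=1$}

For a local module $V$, let $\pi\colon V\to\funG(V)=V/(z-1)V$ be the quotient map of $U$-modules.

\begin{proposition}\label{prop:linear}
A local module $V$ is finitely generated iff $\funG(V)$ is finite-dimensional. The functor $\funG\colon\catM\to\rep U$ is a $\CC$-linear equivalence.
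\end{proposition}

\begin{proof}
For $a\in\ZZ$, the $q^a$-eigenspace of $K$ in $V$ is $\bigoplus_{k\in\ZZ}z^kV_a$. Therefore
\begin{equation}\label{eq:pi}
 \pi\colon V_a\longrightarrow P_a\,\funG(V)\quad\text{is bijective for every }a\in\ZZ\ .
\end{equation}
If $\Lambda\otimes Y\to V$ is a surjection of $\Lambda$-modules, then the induced map $Y\to\funG(V)$ is onto. Conversely, if $\funG(V)$ is finite-dimensional, then by \eqref{eq:pi} so is the weight submodule $Y=U\cdot(V_0\oplus\dots\oplus V_{2p-1})$, and $\Lambda\otimes Y\to V$ is onto. This proves the first claim.

For $N\in\rep U$ define $\funF(N)=\bigoplus_{a\in\ZZ}(P_aN)\,x^a\subset N[x^{\pm1}]$, and let
\[
 E,\ F,\ K,\ H,\ z\qquad\text{act as}\qquad Ex^2,\ \ Fx^{-2},\ \ K,\ \ x\tfrac{d}{dx},\ \ x^{2p}\ .
\]
The relations \eqref{eq:rel} are homogeneous, so $\funF(N)$ is a local module by Lemma~\ref{lem:local}. Setting $x=1$ gives a natural $U$-linear map $\funG\funF(N)\to N$. Sending $v\in V_a$ to $\pi(v)x^a$ gives a natural map of local modules $V\to\funF\funG(V)$. Both are bijective by \eqref{eq:pi}.
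\end{proof}

For $V=\funF(U)$, the module $Y$ in this proof surjects onto the regular $U$-module. Thus:
\begin{equation}\label{eq:faithful}
 \text{$U$ acts faithfully on some finite-dimensional integral weight module $Y$.}
\end{equation}
In particular, identities in $U^{\otimes n}$ can be tested on integral weight modules.

\subsection{The operator $J$}

Write $\bar a\in\{0,1\}$ for the parity of $a\in\ZZ$. For integral $V,W$, let $J$ act on $V_a\otimes W_b$ by the scalar
\[
 J(a,b)=q^{\frac12t\bar ab}\ .
\]
If operators $f$ on $V$ and $h$ on $W$ raise weights by $2k$ and $2l$, with $k,l\in\ZZ$, then
\begin{equation}\label{eq:rule}
 J\,(f\otimes h)\,J^{-1}=g^lf\otimes h\ ,
\end{equation}
because $J(a+2k,b+2l)/J(a,b)=q^{t\bar al}$.

\begin{lemma}\label{lem:phi}
For local $V,W$, the map $(\pi\otimes\pi)\circ J$ descends to a natural linear isomorphism
\[
 \phi_{V,W}\colon\funG(V\otimes_\Lambda W)\longrightarrow\funG(V)\otimes\funG(W)\ .
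\]
In particular, $\catM$ is closed under $\otimes_\Lambda$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, the source and the target are the quotients of $V\otimes W$ by
\[
 \im(z\otimes1-\id)+\im(K^p\otimes z-\id)\qquad\text{and}\qquad
 \im(z\otimes1-\id)+\im(1\otimes z-\id)\ .
\]
Since $t$ is odd, $g^p=K^p$. By \eqref{eq:rule}, conjugation by $J$ therefore fixes $z\otimes1$ and sends $K^p\otimes z$ to $1\otimes z$. So $J$ maps the first subspace onto the second.
\end{proof}

The next lemma is the only place where the sums \eqref{eq:Rt} and \eqref{eq:vt} are evaluated.

\begin{lemma}\label{lem:formulas}
The following hold on integral weight modules and their tensor products.
\begin{enumerate}
\item $\Delta_t(y)=J\Delta(y)J^{-1}$ for $y=E,F,K$.
\item $\Phi_t$ acts in weights $(a,b,c)$ by $\dfrac{J(a,b)\,J(a+b,c)}{J(b,c)\,J(a,b+c)}$.
\item $R_t=J_{21}RJ^{-1}$.
\item $\ribbon_t=\ribbon$.
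\end{enumerate}
\end{lemma}

\begin{proof}
\textsl{Part 1:} Apply \eqref{eq:rule} to \eqref{eq:Hopf}.

\medskip\noindent
\textsl{Part 2:} The exponent of $q$ in the fraction is $\frac12t\,(\overline{a+b}-\bar a-\bar b)\,c=-t\bar a\bar bc$, as in \eqref{eq:Phit}.

\medskip\noindent
\textsl{Part 3:} For $A,B\in\ZZ$ we have
\begin{equation}\label{eq:Fourier}
 \frac1{4p}\sum_{s,r\in\ZZ_{2p}}q^{sA+rB-2sr}=
 \begin{cases}q^{\frac12AB}&\text{if $A$ and $B$ are even}\ ,\\ 0&\text{otherwise}\ ,\end{cases}
\end{equation}
since the sum over $s$ vanishes unless $A$ is even and $r\equiv\frac A2$ or $\frac A2+p$. The bracket in \eqref{eq:Rt} is the sum of $q^{\frac12ijt^2+jtr-it(n+s)}$ over $i,j\in\{0,1\}$. Consider the $n$'th term of $R_t$ as a map from weights $(a-2n,b+2n)$ to weights $(a,b)$, and use \eqref{eq:Fourier} with $A=a-it$, $B=b+jt$. As $t$ is odd, only $(i,j)=(\bar a,\bar b)$ contributes. We obtain $\gamma_nE^n\otimes F^n$ times $q$ to the power
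\[
 \tfrac12\bar a\bar bt^2-\bar atn+\tfrac12(a-\bar at)(b+\bar bt)
 \;=\;\tfrac12t\bar ba+\tfrac12ab-\tfrac12t\bar a(b+2n)\ .
\]
The three summands on the right are the contributions of $J_{21}$, $q^{\frac12H\otimes H}$ and $J^{-1}$.

\medskip\noindent
\textsl{Part 4:} In weight $a$, both sides have the form $\sum_nq^{\lambda_n}\frac{(q-q^{-1})^n}{[n]!}F^nE^n$. For $\ribbon$, note that $(-KF)^n=q^{pn+n(a+n-1)}F^n$ in weight $a+2n$, so that
\begin{align*}
 \lambda_n&=(p-1)a+\tfrac12n(n-1)+pn+n(a+n-1)-\tfrac12(a+2n)^2\\
 &=(p-1)(a+n)-\tfrac12n-\tfrac12(a+n)^2\ .
\end{align*}
For $\ribbon_t$, replace $K^j$ by $q^{ja}$ and complete the square with $l=j+p+1+a+n$. The Gauss sum $\sum_{l\in\ZZ_{2p}}q^{\frac12l^2}=(1+\rmi)\sqrt p$ cancels the prefactor and leaves
\[
 \lambda_n=-(p+1)(a+n)-\tfrac12n-\tfrac12(a+n)^2\ .
\]
The two exponents differ by $2p(a+n)$, and $q^{2p}=1$.
\end{proof}

\subsection{Transport of structure}

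By Lemma~\ref{lem:formulas}\,(1), $\phi_{V,W}$ turns the action of $y=E,F,K$ into that of $\Delta_t(y)$. Taking $V=W=\funF(U)$, we see that the three elements $\Delta_t(y)\in U\otimes U$ satisfy the relations of $U$. So $\Delta_t$ is an algebra map, it defines a tensor product functor on $\rep U$, and $\phi$ is a natural isomorphism of $U$-modules. Also, $\funG(\Lambda)=\CC\,\pi(1)$ is the module defined by $\epsilon$.

Since $\funG$ is an equivalence, the pair $(\funG,\phi)$ carries the unit constraints, associator, braiding and balancing of $\catM$ to natural isomorphisms in $\rep U$. These obey the same axioms, and they make $(\funG,\phi)$ a balanced braided monoidal equivalence. To identify them it suffices to look at modules of the form $\funG(V)$.

\medskip\noindent
$\bullet$ \textsl{Unit:} Since $J(0,a)=J(a,0)=1$, the unit constraints are those of vector spaces.

\medskip\noindent
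$\bullet$ \textsl{Associator:} The associator of $\catM$ is induced by the identity of $V_1\otimes V_2\otimes V_3$. In weights $(a,b,c)$, the maps $(\id\otimes\phi)\phi$ and $(\phi\otimes\id)\phi$ are induced by the denominator and the numerator in Lemma~\ref{lem:formulas}\,(2). So the associator becomes $\Phi_t$.

\medskip\noindent
$\bullet$ \textsl{Braiding and balancing:} By Lemma~\ref{lem:formulas}\,(3), $J\circ\tau R=\tau R_t\circ J$, so the braiding becomes $\tau\circ R_t$. By Lemma~\ref{lem:formulas}\,(4), $\theta^{-1}$ becomes $\ribbon_t$.

\medskip

These are the maps \eqref{eq:dictionary}. Hence $\Q$ is a quasi-triangular quasi-bialgebra, and $\ribbon_t$ is central and invertible with $\Delta_t(\ribbon_t)=M_t^{-1}(\ribbon_t\otimes\ribbon_t)$, where $M_t=(R_t)_{21}R_t$.

If $J'$ is the operator for another odd integer $t'$, then $J'=TJ$ with $T\in U\otimes U$ as in Theorem~\ref{thm:main}. This element is invertible and counital. By Lemma~\ref{lem:formulas} and \eqref{eq:faithful}, the data for $t'$ are obtained from those for $t$ by \eqref{eq:twist}.

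\subsection{The antipode}

As $g$ is central and invertible, $E\mapsto gE$, $F\mapsto g^{-1}F$, $K\mapsto K$ defines an automorphism $\sigma$ of $U$. The antipode $S$ fixes $\idem_0$, $\idem_1$ and $g$. So $S\circ\sigma$ is an anti-automorphism which also fixes them, and it takes the values $S_t$ listed in \eqref{eq:data}.

The elements $y$ satisfying \eqref{eq:S1} form a subalgebra, which contains $K$. For $y=E$ and $y=F$ the conditions read
\begin{align*}
 -gE+gE&=0\ ,& (E\Sbeta_t-g^2\Sbeta_tE)K^{-1}&=0\ ,\\
 -g^{-1}KF+g^{-1}KF&=0\ ,& F\Sbeta_t-g^{-2}\Sbeta_tF&=0\ .
\end{align*}
Those on the right hold because $EK^{-t}=q^{2t}K^{-t}E$ and $FK^{-t}=q^{-2t}K^{-t}F$. By \eqref{eq:Phit}, both expressions in \eqref{eq:S2} equal $\Sbeta_t(\idem_0+K^t\idem_1)=1$.

Take $Y$ as in \eqref{eq:faithful}. Its dual is again integral, and $U$ acts on it through $S$. By Lemma~\ref{lem:formulas}\,(4), the identity $\theta_{Y^*}=(\theta_Y)^*$ in $\catC$ says that $S(\ribbon_t)=\ribbon_t$ on $Y$, and hence in $U$. Since $\sigma$ fixes every $F^nE^nK^j$, we get $S_t(\ribbon_t)=\ribbon_t$.

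Thus $\Q$ is a ribbon quasi-Hopf algebra. A balanced monoidal equivalence preserves duals and the ribbon condition, so $\catM$ is ribbon and $\funG$ is a ribbon equivalence. Only factorisability remains.

\subsection{Factorisability}

We first simplify \eqref{eq:Dhat}. Since $S_t$ fixes the orthogonal central idempotents $\idem_0,\idem_1$, the map $\nu$ only sees the components of $U^{\otimes4}$ cut out by $\idem_i\otimes\idem_i\otimes\idem_j\otimes\idem_j$. On such a component:
\begin{itemize}
\item $(\Delta_t\otimes\Delta_t)(\mathsf X)$ is the identity, because $\mathsf X\,(1\otimes\idem_0)=1\otimes\idem_0$ and $\Delta_t(\idem_0)=\idem_0\otimes\idem_0+\idem_1\otimes\idem_1$;
\item $1\otimes\Phi_t$ is a power of $K$ in the fourth factor, so it commutes with $1\otimes M_t\otimes1$ and cancels against its inverse;
\item $(\id\otimes\id\otimes\Delta_t)(\Phi_t^{-1})$ is $1\otimes1\otimes K^{ti}\otimes K^{ti}$.
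\end{itemize}
It follows that
\[
 \hat{\mathcal D}=(S_t\otimes\id)\big(\tau(M')\big)\qquad\text{with}\qquad
 M'=\sum_{i\in\{0,1\}}(\idem_i\otimes K^{-ti})\,M_t\,(\idem_i\otimes K^{ti})\ .
\]
As $S_t$ is bijective, it is enough to show that $M'$ is non-degenerate.

By Lemma~\ref{lem:formulas}\,(3), $M_t$ acts on integral modules as $JR_{21}RJ^{-1}$. So $M'$ acts as $J^{-2}M_tJ^2=J^{-1}R_{21}RJ$. Put $d=n-m$. By \eqref{eq:Rv} and \eqref{eq:rule}, on $V_a\otimes W_b$ this operator is
\begin{equation}\label{eq:mono}
 \sum_{m,n=0}^{p-1}\gamma_m\gamma_n\,q^{t\bar ad+\frac12(a+2d)(b-2d)+\frac12(a+2n)(b-2n)}\,F^mE^n\otimes E^mF^n\ .
\end{equation}
Expanding the exponent shows that the coefficients depend only on $a,b$ modulo $2p$. By \eqref{eq:faithful},
\[
 M'=\sum_{m,n=0}^{p-1}\gamma_m\gamma_n\,q^{-2n^2-2d^2}\sum_{a,b\in\ZZ_{2p}}
 q^{t\bar ad-(n+d)a}\cdot q^{ab}\cdot q^{(n+d)b}\;F^mE^nP_a\otimes E^mF^nP_b\ .
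\]
In the two PBW bases, the coefficient matrix of $M'$ is thus block diagonal, with one block for each pair $(m,n)$. Each block is the matrix $(q^{ab})_{a,b\in\ZZ_{2p}}$ with its rows and columns multiplied by non-zero numbers. This Fourier matrix is invertible, because $q$ has order $2p$. So $\Q$ is factorisable, and Theorem~\ref{thm:main} is proved. \qed

\begin{remark}
The last subsection can be shortened further at the price of quoting a general theorem. By \cite{Sh} and \cite[Sec.\,7.3]{FGR}, a finite-dimensional quasi-triangular quasi-Hopf algebra is factorisable iff every module $N$ which has trivial monodromy with all modules is a direct sum of trivial modules. Given such an $N$, let $w$ be a vector of weight $-1$ in the two-dimensional module with weights $\pm1$. Since $Fw=0$ and $M_t=JR_{21}RJ^{-1}$, for $u\in N$ we have $M_t(u\otimes w)\in K^{-1}u\otimes w+N\otimes Ew$. So $K=1$ on $N$, and then $E=F=0$ on $N$ by \eqref{eq:rel}, as $q^2\ne1$.
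\end{remark}

\end{document}
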